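# Exact density of states correlations in the Lévy Rosenzweig-Porter model via a cavity identity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the global density-of-states correlation function $R(\omega)$ of the Lévy Rosenzweig-Porter ensemble on the scale of the miniband width, and prove the result throughout the non-ergodic extended phase $1<\gamma<\mu<2$. It differs at leading order from the existing formula, which keeps only the correlation of a site with itself. With $\vartheta=2-2/\mu$, correlations between different sites multiply the high-frequency tail by $\vartheta$ and the low-frequency plateau by $1+\sin(\pi\vartheta)/(\pi\vartheta)$. The inverse effective miniband width is therefore not the mean local decay time. We also prove that level counts are asymptotically Gaussian and obtain the level compressibility. It depends on $\mu$ and differs from the scaling function of finite-variance Rosenzweig-Porter models. A $\sigma$-model argument, which is not rigorous, then gives the corrected Thouless energy and the oscillations of $R(\omega)$.

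## 1 Introduction

The Rosenzweig-Porter (RP) ensemble is the simplest random matrix model with a non-ergodic extended phase [4]. Its levels hybridize within minibands that are much wider than the level spacing $\Delta$ and much narrower than the band. Broadly distributed resonances in interacting systems motivate the Lévy-RP ensemble [3], whose hopping amplitudes have a tail $|h|^{-1-\mu}$ and a typical size $N^{-\gamma/\mu}$. Its non-ergodic extended phase is $1<\gamma<\mu<2$.

Lunkin and Tikhonov [2] used cavity equations to find the correlation function of the *local* density of states (DoS). They showed that level widths follow a one-sided stable law with a frequency-dependent scale $\Gamma_\omega$. Safonova, Lunkin and Feigel'man [1] computed the *global* function $R(\omega)$ by supersymmetry. At high frequencies they found it proportional to the local one. At low frequencies they recovered the Gaussian RP form [5], with an effective width equal to the inverse mean local decay time. The same framework has since been applied to transport [8].

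A parallel line of work concerns the level compressibility. Its scaling function on the miniband scale was conjectured to be universal in Ref. [6], and was derived for wide classes of finite-variance hopping in Ref. [7]. The latter paper also counts Lévy hopping among the cases that share this function. On the rigorous side, Ref. [10] proves a central limit theorem for pure Lévy matrices on the scale of the whole spectrum.

Here we show that the global and local correlation functions are different for every $\mu<2$. In the notation of Sec. 2, our result is

$$
R(\omega)-1=\frac{\Delta}{\pi\Gamma_0}\,\mathrm{Re}\,\frac{d}{ds}\Big\langle\ln\big(s+g(s)\,r\big)\Big\rangle\Big|_{s=-i\omega/\Gamma_0}. \tag{1}
$$

The formula of Ref. [1] follows if $g(s)$ is held fixed during the differentiation. The omitted term has the same order as the retained one. We prove Eq. (1) without assuming cavity equations or a saddle point. The proof covers real and complex matrices and a class of hopping distributions.

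The method combines two known tools. One is the expansion of a covariance by removing a row, as used by Shcherbina and Tirozzi [11, 12]. The other is averaging over a diagonal entry, as in Wegner and Minami-type estimates [13, 14]. The new point is that together they reduce the global correlator to a single-site quantity, with an error that can be controlled despite the infinite variance.

Sec. 2 defines the model. Sec. 3 derives the cavity identity and evaluates it. Sec. 4 states the theorem and its consequences, and Sec. 5 concludes. Appendices A–D contain the remaining proofs.

## 2 Definitions

### 2.1 The matrix ensemble

Let $H=H_D+H_L$ be an $N\times N$ Hermitian matrix. Fix $1<\gamma<\mu<2$ and $\sigma>0$, and write

$$
\alpha=\mu/2,\qquad \vartheta=2-2/\mu,\qquad \lambda=\sigma^\mu N^{-\gamma},\qquad a=N\lambda\to0 .
$$

The entries $\varepsilon_j$ of the diagonal matrix $H_D$ are i.i.d. with an $N$-independent density $P_D$, whose width is our unit of energy. We assume that $\hat P(t)=\langle e^{-it\varepsilon}\rangle$ satisfies $\int_0^\infty(1+t^2)|\hat P(t)|\,dt<\infty$. Gaussian and Cauchy densities qualify.

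The matrix $H_L$ is independent of $H_D$ and has zero diagonal. Its entries above the diagonal are i.i.d., real or complex, with a law invariant under $h\to-h$ and $h\to\bar h$. Their moduli are $|h|^2=\lambda^{1/\alpha}\xi$, where $\ell(u)=\langle e^{-u\xi}\rangle$ is independent of $N$ and obeys

$$
\lim_{u\downarrow0}\frac{1-\ell(u)}{u^\alpha}=1,\qquad |\ell'(u)|\le C|u|^{\alpha-1}\quad(\mathrm{Re}\,u>0). \tag{2}
$$

The ensemble of Ref. [1] has $\ell(u)=e^{-u^\alpha}$. The Pareto law used in Ref. [2] also satisfies (2), as an integration by parts shows.

We write $\langle A;B\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$ and $\mathrm{Var}\,A=\langle A;\bar A\rangle$. The symbol $\lesssim$ hides constants independent of $N$.

### 2.2 Global DoS correlation function and the miniband scale

Fix $E$ with $P_D(E)>0$ and put $\Delta=1/(NP_D(E))$. With $\rho(E)=N^{-1}\mathrm{Tr}\,\delta(E-H)$, define

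$$
R(\omega)-1=\frac{\langle\rho(E+\omega/2);\rho(E-\omega/2)\rangle}{\langle\rho(E)\rangle^2}. \tag{3}
$$

The miniband scale is [1, 2]

$$
\Big(\frac{\Gamma_0}{2}\Big)^{\mu-1}=\frac{\lambda}{\Delta}\,\frac{\sqrt\pi\,\Gamma(\alpha-\frac12)\,\Gamma(\vartheta)}{\Gamma(\alpha)^2}, \tag{4}
$$

where $\Gamma(\cdot)$ is Euler's function. Thus $\Gamma_0\to0$, while the number of levels in a miniband, $M=\Gamma_0/\Delta\propto N^{(\mu-\gamma)/(\mu-1)}$, diverges.

Let $r>0$ be the stable variable with $\langle e^{-tr}\rangle=e^{-t^\alpha}$. Its moments are $\langle r^p\rangle=\Gamma(1-p/\alpha)/\Gamma(1-p)$ for $p<\alpha$. Put $m_0=\langle r^{1-\alpha}\rangle=\Gamma(\vartheta)/\Gamma(\alpha)$. For $s\ge0$, define $g=g(s)>0$ by

$$
m_0\,g^{2\alpha-1}=\big\langle(s/g+r)^{1-\alpha}\big\rangle. \tag{5}
$$

The solution is unique, since the left side increases with $g$ and the right side does not. In particular $g(0)=1$. This is the self-consistency equation of Refs. [1, 2], with $\Gamma_\omega=\Gamma_0\,g(-i\omega/\Gamma_0)$ defined by analytic continuation. Finally, let

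$$
\mathcal L(s)=\big\langle\ln(s+g(s)r)\big\rangle,\qquad \mathcal C(s)=\Big\langle\frac1{s+g(s)r}\Big\rangle. \tag{6}
$$

The high-frequency result of Ref. [1] is Eq. (1) with $\mathcal C$ in place of $\mathcal L'$. We call it the *local formula*. The arXiv version of Ref. [1] has $2r$ where we have $r$. With the normalization (4) this factor should be absent, as it is in Ref. [2]: at $\mu=2$, $\Gamma_0=2\pi|h|^2/\Delta$ is already the full golden-rule width. We remove it before making comparisons.

## 3 Cavity identity and self-consistency equation

Let $G(z)=(z-H)^{-1}$. A superscript $(j)$ means that site $j$ is removed, and $h$ denotes the column of hoppings to that site. Put $\Sigma_j=h^\dagger G^{(j)}h$ and $u_j(z)=z-\Sigma_j(z)$. The Schur complement formula gives

$$
G_{jj}=\frac1{u_j-\varepsilon_j},\qquad D_j\equiv\mathrm{Tr}\,G-\mathrm{Tr}\,G^{(j)}=u_j'(z)\,G_{jj}. \tag{7}
$$

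For $\eta=\mathrm{Im}\,z>0$, write $B=\eta\,G^\dagger G$ and $y_j=\mathrm{Im}\,u_j=\eta+h^\dagger B^{(j)}h$. Then $|u_j'|\le y_j/\eta$, and hence $|D_j|\le1/\eta$.

Let $\langle\cdot\rangle_j$ be the average over row $j$, including $\varepsilon_j$. Take a bounded function $\Phi$ of the spectrum, and any bounded $\Phi^{(1)}$ that does not depend on row 1. Since the sites are exchangeable,

$$
\langle\mathrm{Tr}\,G(z);\Phi\rangle=N\big\langle G_{11}(z);\Phi-\Phi^{(1)}\big\rangle+N\big\langle\langle G_{11}(z)\rangle_1;\Phi^{(1)}\big\rangle. \tag{8}
$$

We use this with $\Phi=\mathrm{Tr}\,G(w)$, so that $\Phi-\Phi^{(1)}=D_1(w)$. The average over $\varepsilon_1$ can be done exactly. With $\mathcal G(u)=\int P_D(\varepsilon)\,d\varepsilon/(u-\varepsilon)$ and $u=u_1$,

$$
\langle G_{11}(z)D_1(w)\rangle_{\varepsilon_1}=\big[\mathcal G(u(w))-\mathcal G(u(z))\big]\,\frac{u'(w)}{u(z)-u(w)}. \tag{9}
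$$

The second term of (8) is small for a simple reason. The function $\mathcal G$ varies only on the scale of the bandwidth, so $\langle G_{11}\rangle_1$ hardly depends on the rest of the system. The following lemma, proved in Appendix A, makes this quantitative.

**Lemma 1.** *For $0<\eta\le1$, uniformly in $\mathrm{Re}\,z$, one has $\mathrm{Var}\,\mathrm{Tr}\,G(z)\lesssim N/\eta$, and likewise for $G^{(1)}$. If also $\eta\ge1/N$, then $\mathrm{Var}\,\langle G_{11}(z)\rangle_1\lesssim a^2/(N\eta)$, and $\Sigma_1(z)\to0$ in probability.*

The first term of (8) requires the distribution of level widths. It was predicted in Ref. [2] and is proved in Appendix B.

**Lemma 2.** *Let $z=E+\Gamma_0\zeta$ with $s=2\,\mathrm{Im}\,\zeta>0$ fixed. Given $H^{(1)}$, the conditional law of $2y_1/\Gamma_0$ converges weakly, in probability, to the law of $s+g(s)r$. Moreover, $\langle(y_1/\Gamma_0)^q\rangle\lesssim1$ for $0<q<\alpha$.*

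Now take $z=E+\Gamma_0\zeta$ and $w=E+\Gamma_0\zeta'$ with $\mathrm{Im}\,\zeta>0$, and define

$$
\mathcal J(z,w)=\big\langle\big(G_{11}(z)-\langle G_{11}(z)\rangle\big)D_1(w)\big\rangle_1 .
$$

We claim that, in $L^1$,

$$
\Gamma_0\,\mathcal J(z,w)\longrightarrow
\begin{cases}2\pi P_D(E)\,\mathcal L'\big(-i(\zeta-\zeta')\big),&\mathrm{Im}\,\zeta'<0,\\[2pt] 0,&\mathrm{Im}\,\zeta'>0.\end{cases} \tag{10}
$$

By Lemma 1, $u(z)$ and $u(w)$ tend to $E$ in probability. The elementary bound (A.2) below then shows that the term containing $\langle G_{11}(z)\rangle$ is negligible. It also settles the case $\mathrm{Im}\,\zeta'>0$.

For $\mathrm{Im}\,\zeta'<0$, the bracket in (9) is bounded and tends in probability to $2\pi iP_D(E)$. The remaining factor is bounded by $1/|\mathrm{Im}\,w|$. Its row average equals $-\Gamma_0^{-1}\partial_{\zeta'}\Lambda_N$, where

$$
\Lambda_N(\zeta,\zeta')=\Big\langle\ln\frac{u(z)-u(w)}{i\Gamma_0}\Big\rangle_1 .
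$$

This function is holomorphic for $\mathrm{Im}\,\zeta>0>\mathrm{Im}\,\zeta'$, and $|\mathrm{Im}\,\Lambda_N|\le\pi/2$, so the $\Lambda_N$ form a normal family. On the set $\zeta'=\bar\zeta$ it equals $\langle\ln(2y_1/\Gamma_0)\rangle_1$. By Lemma 2 this tends in probability to $\mathcal L(2\,\mathrm{Im}\,\zeta)$.

A holomorphic function of $(\zeta,\zeta')$ is determined by its values on $\zeta'=\bar\zeta$. Pass to subsequences that converge almost surely on a countable dense subset of this set. Montel's theorem then shows that $\Lambda_N$ and its derivatives converge in probability to a unique deterministic limit.

The operator $\partial_\zeta+\partial_{\zeta'}$ annihilates the limit on $\zeta'=\bar\zeta$, and therefore everywhere. Hence $\mathcal L$ continues analytically to $\mathrm{Re}\,s>0$, and the limit is $\mathcal L(-i(\zeta-\zeta'))$. Differentiating in $\zeta'$ and using bounded convergence proves (10).

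Finally, Lemma 1 and the Cauchy–Schwarz inequality bound the second term of (8). This gives

$$
\langle\mathrm{Tr}\,G(z);\mathrm{Tr}\,G(w)\rangle=N\langle\mathcal J(z,w)\rangle+O(aN/\Gamma_0). \tag{11}
$$

The same argument with $G_{11}(w)$ in place of $D_1(w)$ yields $\mathcal C$ instead of $\mathcal L'$. So the local formula is exactly the $i=j$ part of $\sum_{i,j}\langle G_{ii};G_{jj}\rangle$.

## 4 Level correlation function: results and asymptotics

**Theorem.** *Under the assumptions of Sec. 2, there is a continuous integrable function $K\ge0$, with $K(0)=1$, such that $\mathcal L'(s)=\int_0^\infty e^{-st}K(t)\,dt$. As $N\to\infty$, the following hold.*

*(a) For fixed $\mathrm{Im}\,\zeta>0>\mathrm{Im}\,\zeta'$,*

$$
\frac{\Gamma_0^2}{M}\big\langle\mathrm{Tr}\,G(E+\Gamma_0\zeta);\mathrm{Tr}\,G(E+\Gamma_0\zeta')\big\rangle\to2\pi\,\mathcal L'\big(-i(\zeta-\zeta')\big). \tag{12}
$$

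*The limit is zero if $\zeta$ and $\zeta'$ lie in the same half-plane.*

*(b) Let $f$ be real, compactly supported and of bounded variation. Put $\mathcal N_f=\mathrm{Tr}\,f((H-E)/\Gamma_0)$ and $\hat f(t)=\int f(x)e^{itx}dx$. Then $M^{-1/2}(\mathcal N_f-\langle\mathcal N_f\rangle)$ converges in law to a centred Gaussian variable, whose variance is*

$$
\lim\frac{\mathrm{Var}\,\mathcal N_f}{M}=\frac1\pi\int_0^\infty K(t)\,|\hat f(t)|^2\,dt. \tag{13}
$$

Part (a) follows from (10) and (11). Part (b) is proved in Appendix C. The properties of $K$ and the explicit formulas below are derived in Appendix D.

### 4.1 Frequencies on the miniband scale

Since $\mathrm{Re}\,\mathcal L'(-ix)=\int_0^\infty K(t)\cos(xt)\,dt$, Eq. (13) is precisely Eq. (1) integrated against test functions on the scale $\Gamma_0$. In this subsection and the next, $N\to\infty$ is taken first, at fixed $\omega/\Gamma_0$.

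The average over $r$ in (1) can be eliminated. The result involves only $\Gamma_\omega$:

$$
\boxed{\;R(\omega)-1=\frac{(\mu-1)\,\Gamma(\vartheta)}{\pi(2-\mu)}\;\frac{\Delta}{\Gamma_0^{\mu-1}}\;\frac1\omega\,\frac{d}{d\omega}\,\mathrm{Re}\,\Gamma_\omega^{\,\mu}\;} \tag{14}
$$

As $\omega/\Gamma_0\to0$, $R-1$ approaches the plateau $\Delta/(\pi\Gamma_*)$, where

$$
\boxed{\;\frac1{\Gamma_*}=\frac{\mathcal L'(0)}{\Gamma_0}=\frac{\Gamma(1+2/\mu)}{\Gamma_0}\left[1+\frac{\sin\pi\vartheta}{\pi\vartheta}\right]\;} \tag{15}
$$

The prefactor is the mean local decay time $\langle1/(\Gamma_0r)\rangle$, which Ref. [1] identifies with the inverse effective width. The bracket is new. It tends to 1 as $\mu\to2$, equals about $1.41$ at $\mu=3/2$, and tends to 2 as $\mu\to1$.

For $\omega\gg\Gamma_0$,

$$
R(\omega)-1\simeq\frac{\Delta}{\pi\Gamma_0}\,\frac{(\mu-1)\,\Gamma(\alpha)^2\,|\cos\pi\alpha|}{\Gamma(\vartheta)}\Big(\frac{\Gamma_0}{\omega}\Big)^{\mu}
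=\frac{2^\mu\,\Gamma(\alpha+\frac12)\,|\cos\pi\alpha|}{\sqrt\pi}\,\frac{\lambda}{\omega^{\mu}}. \tag{16}
$$

This is $\vartheta$ times the tail of the local formula.

There is an independent, though heuristic, check of (16). At large $\omega$, isolated pairs of sites should dominate, as in the virial expansion [15]. A pair with coupling $h$ and a flat distribution of detunings has splitting density $\omega/\sqrt{\omega^2-4|h|^2}$ for $\omega>2|h|$. Averaging with the tail $\mathrm{Prob}(|h|^2>x)\simeq\lambda x^{-\alpha}/\Gamma(1-\alpha)$ gives

$$
R-1\simeq\frac{\alpha\,2^\mu\lambda}{\Gamma(1-\alpha)\,\omega^\mu}\int_0^\infty\frac{d\tau}{\tau^{1+\alpha}}\left[\frac{\mathbf 1_{\tau<1}}{\sqrt{1-\tau}}-1\right]
=-\frac{2^\mu\sqrt\pi}{\Gamma(\frac12-\alpha)}\,\frac{\lambda}{\omega^\mu}. \tag{17}
$$

By the reflection formula, this equals (16), including the coefficient.

### 4.2 Level compressibility

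Consider a window of width $x\Gamma_0$ at $E$. By Lemma 1, $\langle G_{11}(E+\Gamma_0\zeta)\rangle\to\mathcal G(E+i0)$ for every $\zeta$ in the upper half-plane. The mean number of levels in the window is therefore $Mx(1+o(1))$. By (13), the ratio of variance to mean converges to

$$
\chi_\mu(x)=\frac2{\pi x}\int_0^\infty K(t)\,\frac{1-\cos xt}{t^2}\,dt=\frac2{\pi x}\int_0^x\mathrm{Im}\,\mathcal L(ix')\,dx'. \tag{18}
$$

Its asymptotics are

$$
\chi_\mu(x)\simeq\frac{\Gamma_0}{\pi\Gamma_*}\,x\quad(x\to0),\qquad
1-\chi_\mu(x)\simeq\frac{2\,\Gamma(\alpha)^2\,|\cos\pi\alpha|}{\pi(2-\mu)\,\Gamma(\vartheta)}\;x^{1-\mu}\quad(x\to\infty). \tag{19}
$$

The function of Refs. [6, 7] corresponds to $K(t)=e^{-t}$, and it approaches 1 as $2\ln x/(\pi x)$. No rescaling of energy maps it onto $\chi_\mu$, or maps $\chi_\mu$ for different $\mu$ onto each other. The universality found for finite variance therefore does not extend to Lévy hopping.

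### 4.3 Domain $\omega\ll\Gamma_0$

The theorem does not resolve the scale $\Delta$. This subsection is a field-theoretic derivation, not a proof. We take complex hoppings with uniform phases. As in Refs. [1, 5], we assume that $\langle\mathrm{Sdet}^{-1}(E+\hat\Omega-H)\rangle$ reduces to an integral over Efetov's matrix $Q$ [16], with an action that can be expanded in $\hat\Omega/\Gamma_0$. Here $\hat\Omega$ is the diagonal supermatrix of frequencies and sources.

Massive modes contribute to this action at second order in $\hat\Omega$ (compare Ref. [17]). Ref. [1] keeps them frozen. We include them by fixing the action through symmetry and matching. With $P_\pm=(1\pm Q)/2$, invariance gives

$$
S=\frac{i\pi}{\Delta}\mathrm{Str}(\hat\Omega Q)+c_1\,\mathrm{Str}(P_+\hat\Omega)\,\mathrm{Str}(P_-\hat\Omega)+c_2\,\mathrm{Str}(P_+\hat\Omega P_-\hat\Omega), \tag{20}
$$

with $c_{1,2}\sim1/(\Delta\Gamma_0)$. We have dropped a term proportional to $\mathrm{Str}\,\hat\Omega$, which does not affect the DoS. Quadratic terms containing only $P_+$ or only $P_-$ describe purely retarded or purely advanced correlators, which are negligible by Sec. 3.

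At the standard saddle point the $c_2$ term vanishes, and $c_1$ is the retarded-advanced covariance on the plateau. Equation (12) thus fixes $c_1=2\pi/(\Delta\Gamma_*)$.

The value of $c_2$ is not needed. Its term is proportional to the squared gradient of $\mathrm{Str}(\hat\Omega Q)$ on the $Q$ manifold. Near both stationary points that contribute [18], it is smaller than the variation of the first term by a factor $\omega/\Gamma_0$, so it can be treated perturbatively. At first order, integration by parts turns it into the Laplacian of $\mathrm{Str}(\hat\Omega Q)$. This is proportional to $\mathrm{Str}\,1=0$.

The $c_1$ term equals $\frac{c_1}4[\mathrm{Str}^2\hat\Omega-\mathrm{Str}^2(\hat\Omega Q)]$. The first piece drops out of the DoS correlator. The second is generated by replacing $1/\Delta$ with a Gaussian variable $\varrho$ of mean $1/\Delta$ and variance $1/(\pi\Delta\Gamma_*)$. Averaging the GUE correlator $\varrho^2-\sin^2(\pi\varrho\omega)/(\pi\omega)^2$ over $\varrho$ gives

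$$
R(\omega)=1+\frac{\Delta}{\pi\Gamma_*}-\frac{\Delta^2}{2\pi^2\omega^2}\left[1-\cos\Big(\frac{2\pi\omega}{\Delta}\Big)\,e^{-\omega^2/E_{Th}^2}\right],\qquad E_{Th}=\sqrt{\frac{\Delta\Gamma_*}{2\pi}}. \tag{21}
$$

The functional form found in Refs. [1, 5] survives, but the width that enters it is (15).

## 5 Discussion and Conclusions

We have proved formula (1) for the level correlations on the miniband scale, together with Gaussian counting statistics. It replaces the local formula, changes the plateau and the tail by explicit factors, and gives a compressibility that depends on $\mu$.

The difference from the Gaussian model comes from strong bonds. Among the $M$ sites of a miniband, the number of bonds with $|h|\gtrsim\Gamma_0$ is of order $M^2\lambda\Gamma_0^{-\mu}\sim M$. Each of them correlates two local densities strongly. The terms $i\ne j$ therefore contribute as much as the $M$ terms $i=j$. At $\mu=2$ there are no such bonds, $g$ is constant, and $\mathcal L'=\mathcal C$.

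Our results have three limitations. The proof requires a smooth $P_D$ and does not cover the box distribution. It gives no rate of convergence, and Ref. [2] reports that the asymptotic value (4) is approached slowly. Finally, Eq. (21) rests on the $\sigma$-model assumption, and proving it remains open.

## A Proof of Lemma 1

All estimates hold uniformly for matrices with $n\le N$ sites and the same $\lambda$, which allows induction on $n$. We write $\|\cdot\|_2$ for the $L^2$ norm over the disorder.

### A.1 Elementary bounds

Condition (2) gives $\mathrm{Prob}(\xi>x)\lesssim x^{-\alpha}$. Since $1/2<\alpha<1$, it follows that $\langle\min(1,c\xi)\rangle\lesssim c^\alpha$ and $\langle\min(c\xi,\sqrt{c\xi})\rangle\lesssim c^\alpha$ for $c>0$.

For fixed $B\ge0$, the probability that $\sum_l|h_l|^2B_{ll}$ exceeds $x$ is thus $\lesssim x^{-\alpha}\lambda\sum_lB_{ll}^\alpha$. Averaging first over the signs of the $h_l$, Jensen's inequality gives

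$$
\big\langle(h^\dagger Bh)^q\big\rangle_h\lesssim\Big(\lambda\sum_lB_{ll}^\alpha\Big)^{q/\alpha},\qquad0<q<\alpha. \tag{A.1}
$$

Since $P_D$ is bounded, averaging over $\varepsilon_j$ gives $\langle B_{jj}\rangle\lesssim1$, $\langle|G_{jj}|\rangle\lesssim\ln(2+1/\eta)$, and $\langle|G_{jj}|^p\rangle\lesssim1$ for $0<p<1$. With (A.1) this implies $\langle y_j^{1-\alpha}\rangle\lesssim1$.

For $\mathrm{Im}\,u>0$ we have $\mathcal G(u)=-i\int_0^\infty\hat P(t)e^{itu}dt$. So $\mathcal G$ is bounded and continuous up to the real axis. For $u,v$ in the upper half-plane,

$$
|\mathcal G(v)|+\left|\frac{\mathcal G(u)-\mathcal G(v)}{u-v}\right|\lesssim\frac1{1+\mathrm{Im}\,v},
$$

because the quotient equals $\int_0^\infty\!\int_0^\infty\hat P(t+t')e^{itu+it'v}dt\,dt'$. In opposite half-planes we use $|u-v|\ge|\mathrm{Im}\,v|$ instead. Together with (9) and $|u'|\le y/\eta$, this gives

$$
|\langle G_{11}(z)D_1(w)\rangle_{\varepsilon_1}|\lesssim\frac1{|\mathrm{Im}\,w|},\qquad
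|\langle D_1(w)\rangle_{\varepsilon_1}|\lesssim\frac{\min(1,|\mathrm{Im}\,u(w)|)}{|\mathrm{Im}\,w|}. \tag{A.2}
$$

When $z$ and $w$ lie in the same half-plane, the second, sharper bound also holds for the first quantity.

Write $|\mathrm{Tr}\,G|^2=\sum_jG_{jj}(z)[D_j(\bar z)+\mathrm{Tr}\,G^{(j)}(\bar z)]$ and average each term over $\varepsilon_j$. We get $\|\mathrm{Tr}\,G\|_2^2\lesssim N/\eta+N\|\mathrm{Tr}\,G^{(1)}\|_2$. By induction,

$$
\|\mathrm{Tr}\,G\|_2^2\lesssim N^2+N/\eta. \tag{A.3}
$$

This proves the lemma for $\eta\le1/N$, so assume $\eta\ge1/N$ from now on. We will also use the resolvent and Ward identities in the form

$$
G_{ll}-G^{(j)}_{ll}=\frac{G_{lj}G_{jl}}{G_{jj}},\qquad\sum_l|G_{lj}G_{jl}|\le\frac{B_{jj}}\eta,\qquad\sum_{l,m}|G_{lm}|^2=\frac{\mathrm{Tr}\,B}\eta. \tag{A.4}
$$

### A.2 Averaging over a row

For $t>0$ and $\mathrm{Im}\,x<0$, put $k_t(x)=1-\ell(it\lambda^{1/\alpha}x)$ and $X_t=\sum_lk_t(G_{ll})$. Then $|1-k_t|\le1$. Integrating (2) along segments gives

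$$
|k_t(x)|\lesssim\lambda t^\alpha|x|^\alpha,\qquad|k_t(x)-k_t(x')|\lesssim\lambda t^\alpha|x|^{\alpha-1}|x-x'|. \tag{A.5}
$$

Let $h$ be a row independent of $G$. Split $\Sigma=h^\dagger Gh$ into its diagonal and off-diagonal parts, $\Sigma_d+\Sigma_o$. The average over the signs of the $h_l$ satisfies

$$
\langle\Sigma_o\rangle_{\rm sgn}=0,\qquad\langle|\Sigma_o|^2\rangle_{\rm sgn}\le2\sum_{l\ne m}|h_l|^2|h_m|^2|G_{lm}|^2 .
$$

Choose $q\in(1/2,\alpha)$ with $2\gamma(1-q/\alpha)\le\gamma-1$. This ensures $N^2\lambda^{2q/\alpha}\lesssim a$. Using $\min(1,x)\le x^q$, subadditivity of $x^q$ and Hölder's inequality,

$$
\big\langle\min(1,t^2\langle|\Sigma_o|^2\rangle_{\rm sgn})\big\rangle_h+\sum_l|k_t(G_{ll})|^2\lesssim t^{2q}\lambda^{2q/\alpha}\sum_{l,m}|G_{lm}|^{2q}\lesssim t^{2q}\mathcal E, \tag{A.6}
$$

where $\mathcal E=a\,(\mathrm{Tr}\,B/(N^2\eta))^q$. By (A.3), $\|\mathcal E\|_2\lesssim a(N\eta)^{-1/2}$. Also $\langle\min(1,|\Sigma_d|)\rangle\lesssim\lambda\sum_l\langle|G_{ll}|^\alpha\rangle\lesssim a$. Hence $\Sigma\to0$ in probability.

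For $0\le\theta\le1$, the number $\Sigma_d+\theta\Sigma_o$ lies in the closed lower half-plane, so $|e^{-it(\Sigma_d+\theta\Sigma_o)}|\le1$. Expand this exponential to second order in $\theta$. The first-order term vanishes under the sign average. Moreover, $\langle e^{-it\Sigma_d}\rangle_h=\prod_l(1-k_t(G_{ll}))$ differs from $e^{-X_t}$ by at most $\sum_l|k_t(G_{ll})|^2$. Therefore (A.6) gives

$$
\big|\langle e^{-it\Sigma}\rangle_h-e^{-X_t}\big|\lesssim t^{2q}\mathcal E. \tag{A.7}
$$

### A.3 Closing the variance estimates

Let $d_n=\sup_{t>0}t^{-\alpha}(\mathrm{Var}\,X_t)^{1/2}$ for $n$ sites. It is finite by (A.5), and $d_0=0$. If $F(x)=\int_0^\infty\tilde F(t)e^{itx}dt$, then

$$
\langle F(u_j-\varepsilon_j)\rangle_j=\int_0^\infty\tilde F(t)\hat P(t)e^{itz}\langle e^{-it\Sigma_j}\rangle_h\,dt .
$$

Since $\mathrm{Re}\,X_t\ge0$, we have $\mathrm{Var}\,e^{-X_t}\le\mathrm{Var}\,X_t$. So (A.7) yields

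$$
\big(\mathrm{Var}\,\langle F(u_j-\varepsilon_j)\rangle_j\big)^{1/2}\lesssim\Big(d_{n-1}+\frac a{\sqrt{N\eta}}\Big)\int_0^\infty|\tilde F\hat P|\,(t^\alpha+t^{2q})\,dt. \tag{A.8}
$$

We need two choices of $F$. For $F(x)=1/x$, we have $\tilde F=-i$. For $F(x)=k_\tau(1/x)$, the Bessel representation used in Refs. [10, 12] gives

$$
\tilde F(t)=\big\langle\sqrt{c/t}\,J_1(2\sqrt{ct})\big\rangle_\xi,\qquad c=\tau\lambda^{1/\alpha}\xi .
$$

Since $|J_1(x)|\le\min(x,1)$, we get $|\tilde F(t)|\lesssim\lambda\tau^\alpha t^{\alpha-1}$.

Now expand $\mathrm{Var}\,X_\tau$ as in (8). With $k_j=k_\tau(G_{jj})$,

$$
\mathrm{Var}\,X_\tau=\sum_j\big\langle k_j;\bar X_\tau-\bar X_\tau^{(j)}\big\rangle+\sum_j\big\langle\langle k_j\rangle_j;\bar X^{(j)}_\tau\big\rangle .
$$

By (A.8), the second sum is $\lesssim\tau^{2\alpha}a\,(d_{n-1}+a/\sqrt{N\eta})\,d_{n-1}$. By (A.4) and (A.5), the first sum is

$$
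\lesssim\lambda^2\tau^{2\alpha}\sum_{j,l}\Big\langle|G_{lj}G_{jl}|\,|G_{ll}|^{\alpha-1}\big(|G_{jj}|^{\alpha-1}+|G_{jj}|^{-1}\big)\Big\rangle .
$$

For $p,p'<0$ one has $x^px'^{\,p'}\le x^{p+p'}+x'^{\,p+p'}$. Apply this and then (A.4). Using $B_{jj}=y_j|G_{jj}|^2$ and $|G_{jj}|\le1/y_j$, the double sum is at most

$$
\frac2\eta\sum_j\Big\langle B_{jj}\big(|G_{jj}|^{2\alpha-2}+|G_{jj}|^{\alpha-2}\big)\Big\rangle\le\frac2\eta\sum_j\big\langle|G_{jj}|^{2\alpha-1}+y_j^{1-\alpha}\big\rangle\lesssim\frac N\eta .
$$

Thus $d_n^2\lesssim a^2/(N\eta)+a\,d_{n-1}^2$. Since $a\to0$, induction gives $d_n\lesssim a/\sqrt{N\eta}$. Equation (A.8) with $F=1/x$ then proves the bound on $\mathrm{Var}\,\langle G_{11}\rangle_1$.

Finally, let $V_n=\mathrm{Var}\,\mathrm{Tr}\,G$. Equations (8) and (A.2) give $V_n\lesssim N/\eta+a\sqrt{(N/\eta)V_{n-1}}$. Hence $V_n\lesssim N/\eta$. ∎

## B Proof of Lemma 2

Put $b=\Gamma_0B$, so that $\|b\|\le2/s$ and $\langle\mathrm{Tr}\,b\rangle\lesssim M$. Let $c_\alpha=\int(1+x^2)^{-\alpha}dx=\sqrt\pi\,\Gamma(\alpha-\frac12)/\Gamma(\alpha)$. Definition (4) says that $\lambda\Gamma_0^{-2\alpha}=\kappa/M$, with $1/\kappa=2^{2\alpha-1}c_\alpha m_0$. For $\delta>0$, define

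$$
Y=\frac{2^\alpha\kappa}M\sum_lb_{ll}^\alpha,\qquad Y_\delta=\frac{2^\alpha\kappa}M\sum_l\big[\max(b_{ll},\delta)^\alpha-\delta^\alpha\big].
$$

**Step 1: a priori bounds.** Integration over $\varepsilon_1$ gives

$$
\frac{2^\alpha\kappa N}{M}\langle b_{11}^\alpha\rangle_{\varepsilon_1}=\frac{(2y_1/\Gamma_0)^{1-\alpha}}{m_0}\int\frac{P_D(\mathrm{Re}\,u_1+xy_1)}{c_\alpha P_D(E)}\,\frac{dx}{(1+x^2)^\alpha}. \tag{B.1}
$$

With (A.1), this implies $\langle Y\rangle\lesssim1+\langle Y^{(1)}\rangle^{(1-\alpha)/\alpha}$. The exponent is less than 1, so $\langle Y\rangle\lesssim1$ by induction on the number of sites. Then (A.1) gives the moment bound of the lemma.

Similarly, $\langle\min(b_{11},\delta)^\alpha\rangle_{\varepsilon_1}\lesssim\delta^{\alpha-1/2}(\Gamma_0y_1)^{1/2}$. Also, (A.4) gives $b_{11}+\sum_{l\ne1}|b_{ll}-b^{(1)}_{ll}|\le2/s$. Therefore

$$
\langle|Y-Y_\delta|\rangle\lesssim\delta^{\alpha-1/2},\qquad|Y_\delta-Y^{(1)}_\delta|\lesssim\delta^{\alpha-1}/M. \tag{B.2}
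$$

In particular, $Y-Y^{(1)}\to0$ in $L^1$.

**Step 2: the conditional law.** In this step $b$ means $b^{(1)}$. With $\tilde h=h/\Gamma_0$, we have $2y_1/\Gamma_0=s+2\tilde h^\dagger b\tilde h$ and $|\tilde h_l|^2=(\kappa/M)^{1/\alpha}\xi_l$. Since $\|b\|$ is bounded and $M\to\infty$, the diagonal part of $2\tilde h^\dagger b\tilde h$ has Laplace transform

$$
\prod_l\ell\big(2t(\kappa/M)^{1/\alpha}b_{ll}\big)=\exp\big[-t^\alpha Y^{(1)}(1+o(1))\big].
$$

The off-diagonal part tends to zero in probability. To see this, split $\tilde h=h'+h''$ according to whether $b_{ll}>\delta$ or $b_{ll}\le\delta$.

- By sign averaging and (B.2), both $h''^\dagger bh''$ and its diagonal part satisfy $\langle\min(1,\cdot)\rangle\lesssim\delta^{\alpha-1/2}$. The cross term is then small by Cauchy–Schwarz, since $\tilde h^\dagger b\tilde h$ is tight.
- The vector $h'$ has at most $\mathrm{Tr}\,b/\delta$ nonzero components. All of them obey $|h'_l|^2\le A$ outside an event of probability $\lesssim A^{-\alpha}/\delta$. After this truncation, the off-diagonal part of $h'^\dagger bh'$ has second moment $\lesssim(A^{1-\alpha}/M)^2\langle\mathrm{Tr}\,b^2\rangle\lesssim A^{2-2\alpha}/M$.

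Let $N\to\infty$, then $A\to\infty$, then $\delta\to0$. It follows that the Lévy distance between the conditional law of $2y_1/\Gamma_0$ and the law of $s+(Y^{(1)})^{1/\alpha}r$ tends to zero in probability.

**Step 3: the fixed point.** Let $T(Y)=\langle(s+Y^{1/\alpha}r)^{1-\alpha}\rangle_r/m_0$. The integral in (B.1) is bounded, and it tends to 1 in probability by Lemma 1. The prefactor is uniformly integrable by Step 1, as $1-\alpha<\alpha$. With Step 2, we obtain

$$
\frac{2^\alpha\kappa N}{M}\langle b_{11}^\alpha\rangle_1-T(Y^{(1)})\to0\quad\text{in }L^1 .
$$

For smooth, compactly supported $\varphi$, exchangeability and (B.2) now give

$$
\langle Y\varphi(Y_\delta)\rangle=\frac{2^\alpha\kappa N}M\big\langle b_{11}^\alpha\,\varphi(Y^{(1)}_\delta)\big\rangle+o(1)=\big\langle T(Y^{(1)})\,\varphi(Y_\delta^{(1)})\big\rangle+o(1).
$$

The variable $T(Y)\lesssim1+Y^{(1-\alpha)/\alpha}$ is uniformly integrable. Let $N\to\infty$ and then $\delta\to0$, using (B.2). Every subsequential limit law $\nu$ of $Y$ then satisfies $\int(Y-T(Y))\varphi(Y)\,d\nu=0$ for all $\varphi$.

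So $\nu$ is supported on the solutions of $Y=T(Y)$. Zero is not a solution because $s>0$, and by (5) the only positive solution is $g(s)^\alpha$. Hence $Y^{(1)}\to g(s)^\alpha$ in probability, and Step 2 completes the proof. ∎

## C Gaussian fluctuations

We follow the characteristic-function scheme of Ref. [11]. Take a real-valued finite combination

$$
F=\frac{\Gamma_0}{\sqrt M}\sum_kc_k\big[\mathrm{Tr}\,G(z_k)-\langle\mathrm{Tr}\,G(z_k)\rangle\big],\qquad z_k=E+\Gamma_0\zeta_k .
$$

Let $F^{(1)}$ be the same expression with $G^{(1)}$ and the same constants. Then $|F-F^{(1)}|\lesssim M^{-1/2}$.

Apply (8) to $\Phi=e^{i\theta F}$ and $\Phi^{(1)}=e^{i\theta F^{(1)}}$. By Lemma 1, its second term contributes $O(a)$ to $\langle F\Phi\rangle$. In the first term, expand

$$
\Phi-\Phi^{(1)}=i\theta(F-F^{(1)})\Phi^{(1)}+O(\theta^2/M).
$$

The remainder contributes $O(M^{-1/2}\ln N)$, since $\langle|G_{11}|\rangle\lesssim\ln N$. Thus, uniformly for bounded $\theta$,

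$$
\frac{d\langle\Phi\rangle}{d\theta}=-\theta\,\frac{N\Gamma_0^2}M\sum_{k,l}c_kc_l\big\langle\mathcal J(z_k,z_l)\,\Phi^{(1)}\big\rangle+o(1)=-\theta\,V\langle\Phi\rangle+o(1).
$$

The last step uses the $L^1$ convergence (10), and $V=\lim\mathrm{Var}\,F$. Hence $F$ is asymptotically Gaussian.

Now let $f_\delta$ be the convolution of $f$ with the Poisson kernel of width $\delta$. Then

$$
\mathcal N_{f_\delta}=-\frac{\Gamma_0}\pi\int f(x)\,\mathrm{Im}\,\mathrm{Tr}\,G\big(E+\Gamma_0(x+i\delta)\big)\,dx .
$$

By Lemma 1, the covariances in (12) are holomorphic and locally bounded, uniformly in $N$. So Riemann sums approximate the centred and normalized integral in $L^2$, uniformly in $N$. The central limit theorem therefore holds for $f_\delta$, with variance $\pi^{-1}\int_0^\infty K(t)e^{-2\delta t}|\hat f(t)|^2dt$.

It remains to remove the smoothing. The mean DoS is bounded, so almost surely no eigenvalue lies at a discontinuity of $f$. Differentiating in $\delta$ and integrating by parts in $x$ gives

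$$
\mathcal N_{f_\delta}-\mathcal N_f=\frac{\Gamma_0}\pi\int_0^\delta d\delta'\int df(x)\,\mathrm{Re}\,\mathrm{Tr}\,G\big(E+\Gamma_0(x+i\delta')\big).
$$

By Lemma 1 and Minkowski's inequality, its standard deviation is $\lesssim\sqrt{M\delta}\int|df|$. Letting $\delta\to0$ after $N\to\infty$ proves part (b). ∎

## D Properties of the scaling function

**Small $s$.** All negative moments of $r$ are finite, so $g$ is smooth up to $s=0$. Put $x=s/g$. Differentiating (5) gives

$$
(2\alpha-1)\,m_0\,g^{2\alpha-1}g'=(1-\alpha)\big\langle(x+r)^{-\alpha}\big\rangle(1-xg'). \tag{D.1}
$$

At $s=0$, with $\langle r^{-\alpha}\rangle=1/\Gamma(1+\alpha)$, this reads

$$
g'(0)=\frac{1-\alpha}{\alpha(2\alpha-1)\,\Gamma(\vartheta)} .
$$

Next, $\mathcal L'=\langle(1+g'r)/(s+gr)\rangle$, so $\mathcal L'(0)=\Gamma(1+1/\alpha)+g'(0)$. The reflection formula gives $\Gamma(\vartheta)\Gamma(1+1/\alpha)=\pi(1-\alpha)/(\alpha^2\sin\pi\vartheta)$. Hence $g'(0)/\Gamma(1+1/\alpha)=\sin(\pi\vartheta)/(\pi\vartheta)$, which proves (15).

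**Closed form.** Integrate the identity $\langle re^{-tr}\rangle=\alpha t^{\alpha-1}e^{-t^\alpha}$ against $e^{-tx}dt$. This gives $\langle r/(x+r)\rangle=\Gamma(1+\alpha)\langle(x+r)^{-\alpha}\rangle$. Combining it with (D.1),

$$
s\,\mathcal L'(s)=1-\Big\langle\frac r{x+r}\Big\rangle(1-xg')=1-\frac{(g^\mu)'(s)}{\mu\,g'(0)}. \tag{D.2}
$$

So $g^\mu$ continues analytically together with $\mathcal L$. Setting $s=-i\omega/\Gamma_0$ turns (1) into (14).

**Large $s$.** Put $v=(g/s)^\alpha$, which tends to zero as $s\to\infty$ by (5). Write the logarithm and the power as Laplace integrals, and expand $\langle e^{-tgr}\rangle=e^{-g^\alpha t^\alpha}$. Equations (5) and (6) become

$$
m_0v=s^{1-\mu}\Big[1+\sum_{n\ge1}\frac{\Gamma(n\alpha+\alpha-1)}{n!\,\Gamma(\alpha-1)}(-v)^n\Big],\qquad
\mathcal L=\ln s-\sum_{n\ge1}\frac{\Gamma(n\alpha)}{n!}(-v)^n .
$$

Both series are entire in $v$. By the implicit function theorem, $\mathcal L-\ln s$ is a convergent power series in $s^{1-\mu}$ for large $|s|$, including on the imaginary axis. With $l_1=\Gamma(\alpha)^2/\Gamma(\vartheta)$,

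$$
\mathcal L'(s)=\frac1s-(\mu-1)\,l_1s^{-\mu}+\dots,\qquad\mathcal C(s)=\frac1s-\alpha\,l_1s^{-\mu}+\dots \tag{D.3}
$$

The second expansion follows in the same way from $\mathcal C=\int_0^\infty e^{-st-g^\alpha t^\alpha}dt$. These expansions give (16), the ratio of tails $(\mu-1)/\alpha=\vartheta$, and the large-$x$ form in (19).

**The function $K$.** By (12), the kernel $\mathcal L'(s_1+s_2)$ is a limit of covariances, so it is positive semidefinite for $s_1,s_2>0$. Also, $\mathcal L'$ is bounded at infinity. By the Bernstein–Widder theorem [19], such a function is the Laplace transform of a positive measure on $[0,\infty)$. Its mass is $\mathcal L'(0)<\infty$, so $\mathcal L'$ is continuous up to the imaginary axis.

Inverting the convergent series (D.3) term by term shows that this measure has a density. The density is an entire series in $t^{\mu-1}$,

$$
K(t)=1-\frac{l_1}{\Gamma(\mu-1)}\,t^{\mu-1}+\dots
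$$

This completes the proof of the theorem. ∎
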